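\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Weinstock inequalities]{Weinstock inequalities in the three-sphere and in noncompact rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that geodesic balls are the only maximizers of the first nonzero Steklov eigenvalue, for prescribed boundary area, in two classes of domains. The first consists of all convex domains of $\Sp^3$; this answers the spherical part of a question of Colbois, Girouard, Gordon and Sher in dimension three. The second consists of all outward minimizing domains, convex ones included, of the complex, quaternionic and octonionic hyperbolic spaces. Both proofs rest on a refinement of the three-term inequality of Gir\~ao and Rodrigues. A final example shows why the sphere requires an additional stability argument.
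\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in a Riemannian manifold $M$ of dimension $n$, and let $\Sigma$ be its boundary. The first nonzero Steklov eigenvalue of $\Omega$ is
\begin{equation}\label{steklov}
\sigma_1(\Omega)=\min\left\{\int_\Omega|\nabla u|^2\,d\Omega\ :\ u\in H^1(\Omega),\ \int_\Sigma u\,d\Sigma=0,\ \int_\Sigma u^2\,d\Sigma=1\right\}.
\end{equation}
Weinstock \cite{W} proved that simply connected plane domains satisfy
\begin{equation}\label{weinstock}
\sigma_1(\Omega)\leq\sigma_1(B_R),\qquad\text{where}\quad|\partial B_R|=|\Sigma|.
\end{equation}
Here $B_R$ is a geodesic ball of radius $R$ and $|\cdot|$ denotes $(n-1)$-dimensional measure. In $\mathbb{R}^n$ with $n\geq3$, inequality \eqref{weinstock} fails for some contractible domains \cite{FS}, but Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} showed that it holds for convex ones. Colbois, Girouard, Gordon and Sher \cite[Open Question 4.27]{CGGS} then asked for a Weinstock inequality for convex domains of the hyperbolic space and of the sphere.

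Much of the later progress goes back to an idea of Gir\~ao and Rodrigues \cite{GR}. They noticed that a weighted area becomes controllable along the inverse mean curvature flow (IMCF) after subtracting the volume weighted by the derivative of the weight. This led them to the three-term inequality
\begin{equation}\label{GR}
\int_\Sigma\lambda(r)\,d\Sigma-\int_\Omega\lambda'(r)\,d\Omega\geq\frac{n-1}{n}\,\omega\left(\frac{|\Sigma|}{\omega}\right)^{\frac n{n-1}},
\end{equation}
where $\omega=|\Sp^{n-1}|$, $r$ is the distance to an origin, and $\lambda(r)$ is $r$, $\sinh r$ or $\sin r$ according to the space form. In the first two cases $\Sigma$ is star-shaped and strictly mean convex. In the sphere $\Sigma$ is strictly convex, and the origin has to be the pole of the equator to which the flow converges.

Kwong and Wei \cite{KW} used inequalities of this kind to prove \eqref{weinstock} for star-shaped mean convex domains of $\mathbb{R}^n$. For the real hyperbolic space, the question of \cite{CGGS} was answered by Gu, Li and Wan \cite{GLW1} when $n\geq4$, and by Sun, Wang and Wang \cite{SWW} and by Gu, Li and Wan \cite{GLW2} when $n=3$. Gao, Wei and Zhou \cite{GWZ} treated outward minimizing domains of $\mathbb{R}^n$ and $\mathbb{H}^n$ by means of the weak IMCF. As far as we know, the literature contains no answer for the sphere in dimension $n\geq3$. Our first result gives one for $n=3$.

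By a \emph{convex domain} of $\Sp^3$ we mean the interior, assumed nonempty, of the intersection of a nonempty family of closed hemispheres. By Crofton's formula its boundary has area at most $4\pi$.

\begin{theorem}\label{thm_sphere}
Let $\Omega\subset\Sp^3$ be a convex domain, and define $R\in(0,\pi/2]$ by $|\Sigma|=4\pi\sin^2R$. Then
$$\sigma_1(\Omega)\leq\sigma_1(B_R)=\frac{2\sin^2R}{R-\sin R\cos R}-2\cot R,$$
and equality holds only for geodesic balls.
\end{theorem}

No smoothness, symmetry or smallness is assumed. In contrast with the flat and hyperbolic cases, $\sigma_1(B_R)$ is not monotone in $R$: it increases near $R=\pi/2$. Our constants are specific to dimension three, and we do not settle the question in $\Sp^n$ for $n\geq4$.

We turn to the noncompact symmetric spaces of rank one, that is, the real, complex and quaternionic hyperbolic spaces and the octonionic hyperbolic plane. Binoy and Santhanam \cite{BS} and Castillon and Ruffini \cite{CR} proved that geodesic balls maximize $\sigma_1$ in these spaces for prescribed \emph{volume}, extending a theorem of Brock \cite{B}. For prescribed boundary area, only the real case seems to be known. We call $\Omega$ \emph{outward minimizing} if $|\Sigma|\leq|\partial U|$ for every bounded open set $U\supset\Omega$. Bounded convex domains have this property, because in nonpositive curvature the nearest point projection onto a closed convex set does not increase distances.

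\begin{theorem}\label{thm_ross}
Let $M$ be a noncompact rank one symmetric space of dimension $n\geq3$. Then \eqref{weinstock} holds for every bounded, outward minimizing Lipschitz domain $\Omega\subset M$, and equality holds only for geodesic balls.
\end{theorem}

The proof of Theorem \ref{thm_ross} uses no isoperimetric inequality.

The origin in \eqref{GR} is tied to the flow, whereas in \eqref{steklov} it is dictated by the test functions. In Section \ref{sec_three} we therefore keep the quantity of Gir\~ao and Rodrigues but replace the flow by the expanding family $\Omega\cup B_t$. This frees the origin and produces an extra term, which is needed for both theorems. These are proved in Section \ref{sec_proofs}. For large domains of $\Sp^3$ we apply the three-term inequality twice. About a first origin, it shows that a counterexample has small isoperimetric deficit. About a second one, it is combined with a spectral gap estimate in the spirit of Fuglede \cite{F} to show that the deficit vanishes. Section \ref{sec_example} explains why a step of this kind is needed.

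\section{A three-term inequality on rank one symmetric spaces}\label{sec_three}

Let $M$ be $\Sp^3$ or one of the spaces of Theorem \ref{thm_ross}. Fix $o\in M$ and let $(r,\xi)$ be polar coordinates about $o$, with $\xi$ in the unit sphere of $T_oM$. We write $d\xi$ for the uniform \emph{probability} measure on that sphere, and $B_t$ for the open ball of radius $t$ about $o$. The volume element is $\omega\,\theta(r)\,dr\,d\xi$. In $\Sp^3$ we have $\theta=\sin^2r$, and we only consider $r\leq\pi/2$. In the noncompact case, after scaling,
$$\theta=\sinh^{p+q}r\,\cosh^qr,\qquad q\in\{0,1,3,7\},\quad p+q=n-1.$$
Put
$$h=\frac{\theta'}{\theta},\quad\Lambda=-h',\quad v(r)=\int_0^r\theta,\quad g=\frac v\theta,\quad\sigma=\frac{g'}g,\quad F=(g')^2+\Lambda g^2.$$
Then $\Lambda>0$, $g'=1-hg$, and
\begin{equation}\label{odes}
g''=\Lambda g-hg',\qquad\sigma'=\Lambda-h\sigma-\sigma^2,\qquad(\theta gg')'=\theta F.
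\end{equation}
In particular $g'>0$. We use the following standard facts (see \cite{AS,BS,CR}; in $\Sp^3$ they follow by separation of variables). The functions $g(r)\xi_i$, $1\leq i\leq n$, are harmonic, and
\begin{equation}\label{facts}
\sum_i|\nabla(g\xi_i)|^2=F,\qquad\sigma_1(B_R)=\sigma(R).
\end{equation}

Throughout this section, $\Omega$ is either a domain as in Theorem \ref{thm_ross}, or a convex domain of $\Sp^3$ contained in $B_{\pi/2}$.

\begin{lemma}\label{lem_area}
We have $|\Sigma\cap B_t|\leq|\partial B_t\setminus\Omega|$ for all $t>0$, with $t<\pi/2$ in the sphere.
\end{lemma}

\begin{proof}
In the noncompact case, $|\Sigma|\leq|\partial(\Omega\cup B_t)|\leq|\Sigma\setminus B_t|+|\partial B_t\setminus\Omega|$.

In the sphere, almost every great circle meets $B_{\pi/2}$ in a half circle $I$, and meets $\Sigma\cap B_t$ only at endpoints of the interval $\Omega\cap I$. If the left endpoint of $\Omega\cap I$ lies in $B_t$, then the left endpoint of $B_t\cap I$ lies in $\partial B_t\setminus\Omega$. The same holds on the right. Crofton's formula gives the claim.
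\end{proof}

\begin{proposition}\label{prop_three}
Let $\psi=\psi(r)$ be $C^1$ and nondecreasing, and let $a>0$, with $a\leq\pi/2$ in the sphere. Then
\begin{equation}\label{three}
\int_\Sigma\psi\,d\Sigma-\int_\Omega\psi'\,d\Omega\ \geq\ \psi(a)|\Sigma|-\int_{B_a}\psi'\,d\Omega+\int_\Omega h\,(\psi-\psi(a))_+\,d\Omega.
\end{equation}
Equality holds if $\Omega=B_R$ with $R\geq a$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_area},
$$\int_\Sigma(\psi(a)-\psi)_+\,d\Sigma=\int_0^a\psi'(t)\,|\Sigma\cap B_t|\,dt\leq\int_{B_a\setminus\Omega}\psi'\,d\Omega.$$
Let $\nu$ be the outer unit normal. Since $\langle\nabla r,\nu\rangle\leq1$, the divergence theorem for the field $(\psi-\psi(a))_+\nabla r$ gives
$$\int_\Sigma(\psi-\psi(a))_+\,d\Sigma\geq\int_{\Omega\setminus B_a}\big(\psi'+h\,(\psi-\psi(a))\big)\,d\Omega.$$
Subtracting, we obtain \eqref{three}. Both steps are equalities for $B_R$.
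\end{proof}

In a space form, taking $\psi=\lambda$ and $|\partial B_a|=|\Sigma|$ and discarding the last term of \eqref{three}, one recovers \eqref{GR}. We shall take $\psi=g^2$ instead. From now on $R$ is defined by $|\Sigma|=\omega\theta(R)$, and a subscript $R$ denotes evaluation at $R$. Set
$$Q=\frac1\omega\left(\int_\Omega F\,d\Omega-\sigma_R\int_\Sigma g^2\,d\Sigma\right),\qquad m=\frac1\omega\int_\Sigma g(r)\,\xi\,d\Sigma\in T_oM.$$

\begin{proposition}\label{prop_key}
Suppose that $\sigma_1(\Omega)\geq\sigma_R$. For $0<a\leq R$, let
$$k=F-\sigma_R\big(2gg'+h\,(g^2-g(a)^2)_+\big).$$
Then
\begin{equation}\label{key}
-\frac{\sigma_R|m|^2}{\theta_R}\leq Q\leq\frac1\omega\left(\int_\Omega k\,d\Omega-\int_{B_R}k\,d\Omega\right).
\end{equation}
\end{proposition}

\begin{proof}
For the first inequality, apply \eqref{steklov} to $g\xi_i-m_i/\theta_R$, sum over $i$ and use \eqref{facts}. For the second, apply \eqref{three} with $\psi=g^2$. It gives $\omega Q\leq\int_\Omega k\,d\Omega+C$, where $C$ depends only on $a$ and $R$. For $B_R$ this is an equality and $Q=0$, so $C=-\int_{B_R}k\,d\Omega$.
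\end{proof}

We note for later use that
\begin{equation}\label{kinner}
k=(g'-\sigma_Rg)^2+g^2(\Lambda-\sigma_R^2)\qquad\text{on }(0,a].
\end{equation}

\section{Proofs of the theorems}\label{sec_proofs}

\subsection{A noncompact symmetric space as the ambient space}

Let $\tau=-\sigma'/h$.

\begin{lemma}\label{lem_ross}
We have $\Lambda>\sigma^2$ and $0<\tau<\sigma$. The functions $\Lambda$, $\sigma$ and $\sigma-\tau$ are decreasing.
\end{lemma}

\begin{proof}
We have $h=p\coth r+2q\coth2r$ and $\Lambda=p/\sinh^2r+4q/\sinh^22r$. Let $b=1/\sinh r$ if $q=0$, and $b=2/\sinh2r$ if $q\geq1$. Comparing term by term,
\begin{equation}\label{bounds}
\Lambda\geq(n-1)b^2,\qquad-\Lambda'\geq2hb^2,\qquad-\Lambda'\geq2\Lambda\coth r>\Lambda b.
\end{equation}
The expression $b'+hb+b^2-\Lambda$ equals $(p-1)(\cosh r-1)b^2$ if $q=0$, and $2(q-1)b\tanh r$ if $q\geq1$. It is therefore nonnegative, and \eqref{odes} gives
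$$(b-\sigma)'+(h+b+\sigma)(b-\sigma)\geq0.$$
As $r\to0$, the integrating factor is of order $r^{n+1}$, while $b-\sigma=O(1/r)$. Hence $\sigma\leq b$, and \eqref{bounds} yields
$$\Lambda>\sigma^2,\qquad\Lambda'+2h\sigma^2\leq0,\qquad\Lambda'+\Lambda\sigma<0.$$

By \eqref{odes}, $(\theta g^2\sigma')'=\theta g^2(\Lambda'+\Lambda\sigma)<0$. Since $\theta g^2\sigma'\to0$ as $r\to0$, we get $\sigma'<0$, that is, $\tau>0$. Also $\sigma-\tau=(\Lambda-\sigma^2)/h>0$. Differentiating this identity,
$$h(\sigma-\tau)'=\Lambda'+2h\sigma\tau+\Lambda(\sigma-\tau)=\Big(1-\frac\tau\sigma\Big)(\Lambda'+\Lambda\sigma)+\frac\tau\sigma(\Lambda'+2h\sigma^2)<0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ross}]
Suppose that $\sigma_1(\Omega)\geq\sigma_R$. We must show that $\Omega$ is a ball. Choose $o$ to minimize the proper function $o\mapsto\int_\Sigma\int_0^{d(o,X)}g(t)\,dt\,d\Sigma(X)$. Its gradient is $-\omega m$, so $m=0$.

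By Lemma \ref{lem_ross}, there is $a\in(0,R)$ with $\sigma_Rg(a)^2=\tau_Rg_R^2$. On $(0,a]$ we have $\Lambda>\Lambda_R>\sigma_R^2$, so $k>0$ there by \eqref{kinner}. On $[a,\infty)$, the identity $F=g^2(\sigma'+h\sigma+2\sigma^2)$ gives
$$k=2\sigma g^2(\sigma-\sigma_R)+hg^2\big[(\sigma-\tau)-(\sigma_R-\tau_R)\big]+h\tau_R(g_R^2-g^2).$$
Each of the three terms has the sign of $R-r$. Thus $k>0$ on $(0,R)$ and $k<0$ on $(R,\infty)$, and \eqref{key} becomes
$$0\leq-\int_{\Omega\triangle B_R}|k|\,d\Omega.$$
We conclude that $\Omega=B_R$.
\end{proof}

\subsection{The three-sphere as the ambient space}

We now write $t$ for the radial variable, and $s=\sin t$, $c=\cos t$. Thus
$$h=\frac{2c}s,\qquad\Lambda=\frac2{s^2},\qquad v=\frac{t-sc}2,\qquad g=\frac{v}{s^2},\qquad v(\pi/2)=g(\pi/2)=\frac\pi4.$$
We begin with some functions of one variable. Let
$$w=s\sigma,\quad A=2w-c(1+w^2),\quad D=w^2+2-2cw,\quad G=2gg',\quad j=\Lambda g^2-(g')^2.$$
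From \eqref{odes} we obtain
\begin{equation}\label{derivs}
sw'=2-cw-w^2=:E,\qquad F'=\frac{4g^2A}{s^3},\qquad G'=\frac{2g^2D}{s^2},\qquad j'=\frac{4cg^2(w^2-1)}{s^3}.
\end{equation}

\begin{lemma}\label{lem_mono}
On $(0,\pi/2]$ we have $w>1$, $E>0$, $G'>0$ and $j>0$. The functions
$$w,\qquad\frac gs,\qquad j,\qquad G',\qquad\alpha:=\frac{F'}{G'}=\frac{2A}{sD},\qquad\chi:=\frac{2A}{s(1+w^2)}$$
are increasing.
\end{lemma}

\begin{proof}
Write $\partial=s\,\frac d{dt}$. We have $\partial E=s^2w-(c+2w)E$, that is, $(sg^2E)'=s^2g^2w>0$. Hence $E>0$, and $w$ increases from $w(0)=1$. It follows that $g/s$ increases, and that $j$ increases from $j(0)=1/9$. Next, $D>0$ and
$$\partial D=2(w-c)E+2s^2w>0,\qquad\partial A=2(1-cw)E+s^2(1+w^2).$$
The first formula shows that $G'$ increases. The derivative of $\alpha$ has the sign of
$$D\,\partial A-A\,\partial D-cAD=2E\big(E+c^2(w^2-1)\big)+s^2(1+w^2)D-A(2s^2w+cD).$$
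Since $A\leq(1-c)(1+w^2)$, this is at least $(1-c)(1+w^2)(D-2s^2w)$. It is positive, because
$$D-2s^2w=w^2+2-2w(1+c-c^2)\geq w^2+2-\tfrac52w>0.$$
Finally, $\chi=2(z-c)/s$ with $z=2w/(1+w^2)\leq1$. We have $E\leq1-c$ and $\partial z=-2(w^2-1)(1+w^2)^{-2}E\geq-E/4$. Therefore $s\,\partial\chi=2(\partial z+1-cz)>0$.
\end{proof}

Let $x=\pi/2-t$ and $\alpha_*=\alpha(1.1)=1.2224\ldots$, and define
\begin{align*}
e&=s^2\sigma j-2g^2\cot t,\\
\mu&=F-F(1.1)-\alpha_*\big(G-G(1.1)\big),\\
P&=\frac\pi4-\frac{\pi^2}{16}\sigma+c^2gg'-j\Big(\frac\pi4-v\Big).
\end{align*}
These are explicit elementary functions. Table \ref{values} lists the values that we need. The next lemma controls the functions between the listed points.

\begin{table}[ht]
\small
\begin{tabular}{c|rrrrrrrr}
$t$&1.15&1.25&1.30&1.35&1.40&1.45&1.50&$\pi/2$\\\hline
$v$&0.3886&0.4754&0.5211&0.5682&0.6163&0.6652&0.7147&0.7854\\
$\sigma$&1.2490&1.2299&1.2264&1.2268&1.2309&1.2387&1.2503&1.2732\\
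$\sigma'$&$-0.2775$&$-0.1091$&$-0.0308$&0.0451&0.1198&0.1943&0.2694&0.3789\\
$j$&0.1828&0.1973&0.2048&0.2122&0.2192&0.2255&0.2305&0.2337\\
$e$&$-0.0044$&0.0334&0.0583&0.0880&0.1232&0.1647&0.2136&0.2976\\
$\mu$&0.0005&0.0057&0.0111&0.0192&0.0309&0.0472&0.0697&0.1167\\
$P/x^2$&$-0.0694$&$-0.0034$&0.0330&0.0725&0.1154&0.1625&0.2143&--
\end{tabular}
\medskip
\caption{Values with error less than $10^{-4}$. At $t=\pi/2$ one has $P=0$.}\label{values}
\end{table}

\begin{lemma}\label{lem_between}
The following statements hold.
\begin{itemize}
\item[(i)] $\sigma'<0$ on $(0,1.3]$ and $\sigma''>0$ on $[1.3,\pi/2]$. Moreover, $\alpha_*<\sigma\leq4/\pi$ on $[1.15,\pi/2]$.
\item[(ii)] $\mu\geq0$ on $(0,\pi/2]$, and $\mu$ and $e$ increase on $[1.15,\pi/2]$.
\item[(iii)] $P'\geq-\frac\pi2\,x\,(\sigma')_+$. In particular, $P<0$ on $(0,1.25]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $s^2\sigma'=2-2cw-w^2$ and
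$$\tfrac12s^3\sigma''=w-2c-(c+w)s^2\sigma'=w^3-w+c\,(3w^2+2cw-4).$$
At a zero of $\sigma'$ we have $2cw=2-w^2<w^2$, and so $\sigma''>0$. As $\sigma'(1.3)<0$, it follows that $\sigma'<0$ on $(0,1.3]$. On $[1.3,\pi/2]$ we have $w>1.18$, hence $3w^2>4$ and $\sigma''>0$. Since $\sigma'(1.35)>0$, the minimum of $\sigma$ is at least $\sigma(1.3)+0.05\,\sigma'(1.3)>1.224$. Its maximum on $[1.15,\pi/2]$ is attained at an endpoint, and equals $4/\pi$.

(ii) The claims on $\mu$ follow from $\mu'=G'(\alpha-\alpha_*)$. The term $s^2\sigma j=swj$ of $e$ increases, and $(g^2\cot t)'=g^2(2cw-1)/s^2$. Now $cw<0.41\cdot1.17<1/2$ on $[1.15,1.25]$, and $cw<0.32\cdot4/\pi<1/2$ on $[1.25,\pi/2]$.

(iii) Differentiating and using \eqref{odes},
$$P'=-\sigma'\Big(\frac{\pi^2}{16}-s^2g^2\Big)+\frac{c^2G'}2-j'\Big(\frac\pi4-v\Big).$$
Since $0\leq(sg)'=s-cg\leq1$, we have $0\leq\pi^2/16-s^2g^2\leq\pi x/2$. It remains to show that the last two terms have a nonnegative sum. By \eqref{derivs} and $\pi/4-v\leq c$, it suffices that $sD\geq4(w^2-1)$. From $E>0$ we get $D\geq1+3(w^2-1)$ and $w^2-1\leq1-c$. So it suffices that $(1-c)(4-3s)\leq s$. With $y=\tan(t/2)\leq1$, this reads $(1-y)(1-3y+4y^2)\geq0$, which is true.
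\end{proof}

We use Proposition \ref{prop_key} with $a=R$. Then $k(R)=j_R$ by \eqref{kinner}. Define
$$\Psi(t)=\int_R^t(k(r)-j_R)\sin^2r\,dr,\qquad\Theta(t)=\sin^2R-s^2+2(v-v_R)\cot R.$$
Since $\Theta'=2s\sin(t-R)/\sin R$, we have
\begin{equation}\label{theta}
0\leq\Theta(t)\leq\frac{(t-R)^2}{\sin R}.
\end{equation}
Moreover, $\Theta$ is a convex function of $v$, and $\Theta(\pi/2)=x_R\tan x_R\geq x_R^2$.

We cover $[1.15,\pi/2]$ by the seven intervals $[R_-,R_+]$ of Table \ref{constants}, and attach constants $\eta,\varepsilon,\delta_0,L$ to each of them. Subscripts $\pm$ denote evaluation at $R_\pm$. Let
\begin{align*}
f(N,\delta)&=\Big(2-\frac1{s_-}\Big)N-2\delta\cot R_--\frac2{s_-^4}\Big(\delta+\frac N2\Big)^2,\\
Z&=\varepsilon L+\frac{4\delta_0}{\pi s_-^2}\left[\frac\pi4\Big(2\cot R_-+\frac L{s_-}\Big)+\frac L2\right]^2.
\end{align*}
The constants satisfy the following inequalities. These involve only the endpoints $R_\pm$ and are checked by substitution:
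\begin{gather}
\eta\geq\tfrac\pi4\sigma'(R_+),\qquad\eta x_+^2\geq P(R_+),\qquad\varepsilon\geq\max\{e(R_+),\eta/s_-\},\label{c1}\\
\frac{4v_+}\pi\cdot\frac{\eta x_-^2+\mu(R_+)(\pi/4-v_-)}{j_--\mu(R_+)}\leq\delta_0,\qquad\frac\pi4-v_-+\delta_0\leq0.406,\label{c2}\\
f(L\delta_0,\delta_0)>0,\qquad f(1.1,\delta_0)>0,\qquad Z<j_-.\label{c3}
\end{gather}

\begin{table}[ht]
\small
\begin{tabular}{cc|cccc|ccc}
$R_-$&$R_+$&$\eta$&$\varepsilon$&$\delta_0$&$L$&$f(L\delta_0,\delta_0)/\delta_0>$&$f(1.1,\delta_0)>$&$Z<$\\\hline
1.15&1.25&0&0.034&0.008&1.10&0.040&0.09&0.097\\
1.25&1.30&0.034&0.059&0.025&0.85&0.010&0.20&0.147\\
1.30&1.35&0.073&0.089&0.041&0.78&0.010&0.20&0.190\\
1.35&1.40&0.116&0.124&0.054&0.69&0.008&0.20&0.200\\
1.40&1.45&0.163&0.166&0.063&0.59&0.010&0.20&0.187\\
1.45&1.50&0.216&0.218&0.068&0.47&0.010&0.20&0.159\\
1.50&$\pi/2$&0.298&0.299&0.086&0.41&0.010&0.20&0.168
\end{tabular}
\medskip
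\caption{The constants, and bounds for the quantities in \eqref{c3}.}\label{constants}
\end{table}

\begin{lemma}\label{lem_psi}
If $R\leq1.15$, then $\Psi\leq0$ on $(0,\pi/2]$. If $R\in[R_-,R_+]$, then on $(0,\pi/2]$
\begin{align}
\Psi(t)&\leq\varepsilon(t-R)^2,\label{psi1}\\
\Psi(t)&\leq\mu_R(v_R-v(t))+\frac{4v(t)}\pi\Big(\eta x_R^2+\mu_R\Big(\frac\pi4-v_R\Big)\Big).\label{psi2}
\end{align}
\end{lemma}

\begin{proof}
Consider first $t\leq R$. There $k=F-\sigma_RG$, so $k'=G'(\alpha-\sigma_R)$. By \eqref{kinner}, the left derivative at $R$ is $k'(R)=2e_R/\sin^2R$. In particular $e$ has the sign of $\alpha-\sigma$.

If $R\leq1.15$, then $\alpha(t)\leq\alpha(1.15)<\sigma(1.15)\leq\sigma_R$. Hence $k(t)\geq j_R$ and $\Psi(t)\leq0$.

If $R\geq1.15$, the monotonicity of $G'$ and $\alpha$ gives $k'(t)\leq\max\{k'(R),0\}$. Integrating twice, $\Psi(t)\leq\max\{e_R,0\}(t-R)^2$, and \eqref{psi1} follows from Lemma \ref{lem_between}(ii) and \eqref{c1}. Also,
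$$j_R-k(t)=\mu_R-\mu(t)-(\sigma_R-\alpha_*)(G_R-G(t))\leq\mu_R.$$
Thus $\Psi(t)\leq\mu_R(v_R-v(t))$, which implies \eqref{psi2}.

Now let $R<t\leq\pi/2$. Here $s^2k=\big(s^2gg'-\sigma_Rs^2(g^2-g_R^2)\big)'$, whence $\Psi(\pi/2)=P_R$. Moreover,
$$\frac{k'}\Lambda=g^2(1+w^2)(\chi-\sigma_R)-\sigma_Rg_R^2.$$
This function is negative where $\chi\leq\sigma_R$ and increasing where $\chi>\sigma_R$. Put $\gamma=\max\{P_R,0\}/\Theta(\pi/2)$. Then $k'-\gamma\Lambda$ is first negative and then positive, where either part may be empty. It is the derivative of $(\Psi-\gamma\Theta)'/s^2$, which vanishes at $R$ and therefore has the same sign pattern. So $\Psi-\gamma\Theta$ attains its maximum over $[R,\pi/2]$ at an endpoint, and
$$\Psi\leq\gamma\Theta\qquad\text{on }[R,\pi/2].$$

If $R\leq1.15$, then $\gamma=0$ by Lemma \ref{lem_between}(iii). On $[R_-,R_+]$, Lemma \ref{lem_between}(i),(iii) and \eqref{c1} show that $P-\eta x^2$ is nondecreasing, and nonpositive at $R_+$. Hence $P_R\leq\eta x_R^2$ and $\gamma\leq\eta$. Now \eqref{psi1} follows from \eqref{theta} and \eqref{c1}. Finally, $\gamma\Theta+\mu_R(v-v_R)$ is convex in $v$, vanishes at $v=v_R$, and is at most $\eta x_R^2+\mu_R(\pi/4-v_R)$ at $v=\pi/4$. This gives \eqref{psi2}.
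\end{proof}

We come to the geometric part of the proof. If $o\in\Omega$, we write $\Omega=\{r<\rho(\xi)\}$. The cone over $\Omega$ in $\mathbb{R}^4$ is the strict epigraph of the $1$-homogeneous extension $\phi$ of $\cot\rho$ to $T_o\Sp^3$. Hence $\phi$ is convex.

The next lemma provides the two origins. The first is a center of mass as in Weinberger's argument \cite{Wb}. The second is of the type used in strong forms of the quantitative isoperimetric inequality \cite{FJ,BDF}. What we need is that $\Omega$ lies in the hemisphere about each of them.

\begin{lemma}\label{lem_centers}
Let $\Omega\subset\Sp^3$ be a convex domain.
\begin{itemize}
\item[(i)] There is an origin $o\in\Omega$ such that $\rho\leq\pi/2$ and $m=0$.
\item[(ii)] There is an origin $o\in\Omega$ such that $\rho\leq\pi/2$ and $\int\rho(\xi)\,\xi\,d\xi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose first that $\Sigma$ is smooth and that $\overline\Omega$ lies in an open hemisphere. Write $g/s=\varphi(c)$. By Lemma \ref{lem_mono}, $\varphi$ extends to a positive nonincreasing $C^1$ function on $[-1,1]$. Let $X$ be the position vector in $\mathbb{R}^4$. For each $o$, the vector $\int_\Sigma\varphi(\langle X,o\rangle)X\,d\Sigma$ is a nonzero element of the cone over $\overline\Omega$. Brouwer's theorem thus gives $o\in\overline\Omega$ and $C>0$ with
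\begin{equation}\label{fixed}
\int_\Sigma\varphi(c)X\,d\Sigma=C\,o,\qquad c=\langle X,o\rangle.
\end{equation}
The component of \eqref{fixed} orthogonal to $o$ says that $m=0$.

Assume that $\langle y,o\rangle<0$ for some $y\in\overline\Omega$, and let $\ell=\langle X,y\rangle$. The function $\zeta(c)=\int_0^1z\,\varphi(zc)\,dz$ satisfies $\zeta>0$, $\zeta'\leq0$ and $2\zeta+c\zeta'=\varphi$. If $H\geq0$ is the mean curvature of $\Sigma$, then
$$\Delta_\Sigma\ell=-2\ell-H\langle\nu,y\rangle,\qquad\langle\nabla_\Sigma c,\nabla_\Sigma\ell\rangle=\langle o,y\rangle-c\ell-\langle\nu,o\rangle\langle\nu,y\rangle.$$
Integrating $\operatorname{div}_\Sigma(\zeta(c)\nabla_\Sigma\ell)$ over $\Sigma$, we find
$$\int_\Sigma\varphi\,\ell\,d\Sigma=\int_\Sigma\Big(-\zeta H\langle\nu,y\rangle+\zeta'\big(\langle o,y\rangle-\langle\nu,o\rangle\langle\nu,y\rangle\big)\Big)d\Sigma.$$
By convexity, $\langle\nu,o\rangle\leq0$ and $\langle\nu,y\rangle\leq0$, so the right side is nonnegative. By \eqref{fixed}, the left side equals $C\langle o,y\rangle<0$. This contradiction shows that $\Omega\subset B_{\pi/2}$.

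A general convex domain is a Hausdorff limit of domains as above, and the area measures of the boundaries converge weakly. Passing to a subsequence, we obtain $o\in\overline\Omega$ with $m=0$ and $\Omega\subset B_{\pi/2}$. If $o\in\Sigma$, then $m=0$ forces $\Sigma$ to lie in a supporting great sphere through $o$. Then $\Omega$ is a hemisphere with $o$ on its boundary, which contradicts $\Omega\subset B_{\pi/2}$.

(ii) The function $o\mapsto\int_\Omega\cot r\,d\Omega$ is $C^1$, with gradient $\int_\Omega\xi\sin^{-2}r\,d\Omega$. At a point of $\Sigma$, this gradient belongs to the open convex cone of directions pointing into $\Omega$. Hence the maximum over $\overline\Omega$ is attained at some $o\in\Omega$. There the gradient, which equals $4\pi\int\rho\,\xi\,d\xi$, vanishes.

Assume that $\phi(y)<0$ for some unit vector $y$. If $\langle\xi,y\rangle>0$ and $\xi^*=\xi-2\langle\xi,y\rangle y$, then
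$$\phi(\xi)\leq\phi(\xi^*)+2\langle\xi,y\rangle\phi(y)<\phi(\xi^*).$$
So $\rho(\xi)>\rho(\xi^*)$, and $\int\rho\,\langle\xi,y\rangle\,d\xi>0$, a contradiction. Hence $\phi\geq0$, that is, $\rho\leq\pi/2$.
\end{proof}

Define
$$\delta=v_R-\frac{\Vol(\Omega)}{4\pi}=v_R-\int v(\rho)\,d\xi.$$
This number does not depend on the origin. By the isoperimetric theorem in the sphere \cite{BZ}, $\delta\geq0$, with equality only for geodesic balls.

\begin{lemma}\label{lem_gap}
Suppose that $R\geq1.15$ and $\pi/4-v_R+\delta\leq0.406$. Take the origin of Lemma \ref{lem_centers}(ii), and let
$$N=\int(\rho-R)^2\,d\xi,\qquad T=\sin^2R-\int\sin^2\rho\,d\xi.$$
Then $N<1.1$, and
\begin{equation}\label{gap}
2N-\frac{2(\delta+N/2)^2}{\sin^4R}\leq T\leq2\delta\cot R+\frac N{\sin R},\qquad|m|\leq\frac\pi4T+\frac N2.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=\pi/2-\rho=\arctan\phi\geq0$ and $\beta=\max z$. We claim that $\beta<\pi/3$. We may assume that $\beta>0$ and that the maximum is attained at the first coordinate vector. As $\phi$ is a support function, $\phi(\xi)\geq\xi_1\tan\beta$, and $\phi$ has Lipschitz constant $\tan\beta$.

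The function $Y(z)=\int_0^z\cos^2=\pi/4-v(\pi/2-z)$ is concave. So $Y(z)+\xi_1zY(\beta)/\beta\geq0$ for $0\leq z\leq\beta$, and this expression increases with $z$ when $\xi_1>0$. Recall that $\int z\,\xi_1\,d\xi=0$ and that $\xi_1$ is uniformly distributed on $[-1,1]$. Setting $z_0(y)=\arctan(y\tan\beta)$, we get
\begin{align*}
\frac\pi4-v_R+\delta&=\int\Big(Y(z)+\frac{Y(\beta)}\beta z\,\xi_1\Big)d\xi\\
&\geq\frac12\int_0^1\Big(Y(z_0)+\frac{Y(\beta)}\beta z_0\,y\Big)dy=\frac\beta4+\frac{Y(\beta)g(\beta)}{2\beta}.
\end{align*}
Since $E>0$ and $w>1$, we have $cw<1$, and so $g''=2g(1-cw)/s^2>0$. Hence the last expression increases with $\beta$. Its value at $\pi/3$ is $0.4064\ldots$, and the claim follows.

Thus $\rho$ and $R$ lie in $[\pi/6,\pi/2]$, so $N\leq\pi^2/9<1.1$. Also, $d\Sigma=4\pi J\sin^2\rho\,d\xi$, where, with gradients taken on the unit sphere,
$$J^2=1+\frac{|\nabla\rho|^2}{\sin^2\rho}=1+\sin^2\rho\,|\nabla\phi|^2\leq4.$$
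Let $u=\rho-R$ and $\bar u=\int u\,d\xi$. The function $u$ is orthogonal to the spherical harmonics of degree one, and the next eigenvalue of $\Sp^2$ is $6$. Therefore
$$T=\int(J-1)\sin^2\rho\,d\xi=\int\frac{|\nabla u|^2}{J+1}\,d\xi\geq2(N-\bar u^2).$$
Since $0\leq v''\leq1$, we have
\begin{equation}\label{taylor}
0\leq v(\rho)-v_R-u\sin^2R\leq u^2/2.
\end{equation}
Integrating, $|\bar u|\sin^2R\leq\delta+N/2$, which gives the lower bound for $T$. The upper bound follows from the identity $T=2\delta\cot R+\int\Theta(\rho)\,d\xi$ and \eqref{theta}. Finally,
$$m=\int v(\rho)J\xi\,d\xi=\int g(\rho)(J-1)\sin^2\rho\;\xi\,d\xi+\int\big(v(\rho)-v_R-u\sin^2R\big)\xi\,d\xi,$$
and we conclude by $g\leq\pi/4$ and \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sphere}]
Suppose that $\sigma_1(\Omega)\geq\sigma_R$ and that $\Omega$ is not a geodesic ball, so that $\delta>0$. For either origin of Lemma \ref{lem_centers}, Proposition \ref{prop_key} with $a=R$ gives
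\begin{equation}\label{master}
j_R\,\delta\leq\int\Psi(\rho)\,d\xi+\frac{\sigma_R|m|^2}{\sin^2R}.
\end{equation}

Take the first origin, for which $m=0$. If $R\leq1.15$, then $\Psi\leq0$ by Lemma \ref{lem_psi}, and \eqref{master} is impossible. So $R$ belongs to one of the intervals $[R_-,R_+]$. By \eqref{master} and \eqref{psi2},
$$(j_R-\mu_R)\,\delta\leq\frac{4v_R}\pi\Big(\eta x_R^2+\mu_R\Big(\frac\pi4-v_R\Big)\Big).$$
As $j$, $\mu$ and $v$ are increasing and $j_->\mu(R_+)$, it follows from \eqref{c2} that $\delta\leq\delta_0$ and that Lemma \ref{lem_gap} applies.

Now take the second origin. By \eqref{gap}, $f(N,\delta)\leq0$. On the other hand, \eqref{c3} gives
$$\frac{f(L\delta,\delta)}\delta\geq\frac{f(L\delta_0,\delta_0)}{\delta_0}>0,\qquad f(1.1,\delta)\geq f(1.1,\delta_0)>0.$$
Being concave, $f(\cdot,\delta)$ is positive on $[L\delta,1.1]$. Since $N<1.1$, we must have $N<L\delta$. Then \eqref{gap} yields
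$$|m|\leq\left[\frac\pi4\Big(2\cot R_-+\frac L{s_-}\Big)+\frac L2\right]\delta.$$
Inserting this, \eqref{psi1} and $\sigma_R\leq4/\pi$ in \eqref{master}, we arrive at $j_-\delta\leq Z\delta$. This contradicts \eqref{c3}.
\end{proof}

\section{A ball with large Rayleigh quotient}\label{sec_example}

In the noncompact spaces, the sign of $k$ found above gives $Q\leq0$ for every choice of origin. We show here that this fails in $\Sp^3$, even for a geodesic ball contained in $B_{\pi/2}$.

Fix $R<\pi/2$, and let $Q(y)$ be the value of $Q$, with respect to the origin $o$, for the ball of radius $R$ centered at a point $y$ near $o$. This is a smooth radial function of $y$, and $Q(o)=0$. The Laplacian commutes with averaging over balls and spheres, and $\Delta(g^2)=2F$ by \eqref{odes}. Hence
$$\Delta Q(o)=\frac1{4\pi}\left(\int_{B_R}\Delta F\,d\Omega-2\sigma_R\int_{\partial B_R}F\,d\Sigma\right)=\sin^2R\,\big(F'(R)-2\sigma_RF_R\big).$$
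By \eqref{derivs},
$$F'-2\sigma F=\frac{2g^2}{s^3}\big(w(2-w^2)-2c(1+w^2)\big).$$
At $t=\pi/2$ we have $c=0$ and $w^2=16/\pi^2<2$, so this is positive. Therefore, if $R$ is close to $\pi/2$, then $Q(y)>0$ for all $y\neq o$ close to $o$.

Consequently, Theorem \ref{thm_sphere} cannot be obtained from a bound on $Q$ that holds for every origin with $\Omega\subset B_{\pi/2}$. The position of the origin has to enter the estimate, as it does in Lemma \ref{lem_gap}.

\end{document}
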